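\documentclass[11pt]{article}
\usepackage[total={6in, 9in}]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{THM}{Theorem}
\newtheorem{COR}[THM]{Corollary}
\newtheorem{LEM}[THM]{Lemma}
\newtheorem{CON}{Conjecture}

\begin{document}
\title{Small Quasi-kernels from Disjoint Quasi-kernels}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
A \emph{quasi-kernel} of a digraph is an independent set from which every vertex can be reached in at most two steps. Erd\H{o}s and Sz\'ekely conjectured that in a digraph without sources, some quasi-kernel contains at most half of the vertices. Kostochka, Luo and Shan proved this, along with a version allowing sources, for digraphs that split into two kernel-perfect parts. We give a short proof of their theorem by showing more: such a digraph has two quasi-kernels that share only the sources. In particular, every planar digraph without sources has two disjoint quasi-kernels, which answers a question of Langlois, Meunier, Rizzi and Vialette.
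\end{abstract}

\section{Introduction and notation}

All digraphs are finite and loopless, and directed $2$-cycles are allowed. Let $D$ be a digraph and $X\subseteq V(D)$. We write $N^+(X)$ for the set of vertices \emph{outside} $X$ that have an inneighbor in $X$, and $N^-(X)$ for the set of vertices outside $X$ that have an outneighbor in $X$. We put $N^+[X]=X\cup N^+(X)$ and $N^+[v]=N^+[\{v\}]$. Neighborhoods are always taken in $D$. A \emph{source} is a vertex with no inneighbor.

An independent set $K$ is a \emph{kernel} of $D$ if $N^+[K]=V(D)$, and a \emph{quasi-kernel} of $D$ if $N^+[N^+[K]]=V(D)$. A set $P\subseteq V(D)$ is \emph{kernel-perfect} if the induced subdigraph $D[F]$ has a kernel for every $F\subseteq P$. Subsets of kernel-perfect sets are clearly kernel-perfect. The standard examples come from the following theorem, which we need only for Corollary~\ref{cor}.

\begin{THM}[Richardson~\cite{R}]\label{rich}
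A digraph in which no directed cycle has odd length has a kernel.
\end{THM}

Chv\'atal and Lov\'asz~\cite{CL} showed that quasi-kernels always exist. The Small Quasi-kernel Conjecture, posed in 1976, concerns their size.

\begin{CON}[Erd\H{o}s--Sz\'ekely, see~\cite{survey}]\label{ES}
An $n$-vertex digraph without sources has a quasi-kernel with at most $n/2$ vertices.
\end{CON}

The bound is immediate when there are two disjoint quasi-kernels. Heard and Huang~\cite{HH} found such a pair in every source-free digraph that is semicomplete multipartite, quasi-transitive or locally semicomplete. On the other hand, Gutin, Koh, Tay and Yeo~\cite{GKTY} constructed a source-free digraph with no such pair.

Kostochka, Luo and Shan extended Conjecture~\ref{ES} to all digraphs and proved the extension for a large class.

\begin{CON}[Kostochka--Luo--Shan~\cite{KLS}]\label{KLSC}
An $n$-vertex digraph with set of sources $S$ has a quasi-kernel with at most $\frac{n+|S|-|N^+(S)|}{2}$ vertices.
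\end{CON}

\begin{THM}[Kostochka--Luo--Shan~\cite{KLS}]\label{small}
Let $S$ be the set of sources of an $n$-vertex digraph $D$. If $V(D)\setminus N^+[S]$ can be partitioned into two (possibly empty) kernel-perfect sets, then $D$ has a quasi-kernel with at most $\frac{n+|S|-|N^+(S)|}{2}$ vertices.
\end{THM}

Ai, Gerke, Gutin, Yeo and Zhou~\cite{AGGYZ} gave a shorter proof of Theorem~\ref{small}, and their key lemma was reproved in~\cite{survey}. Ai, Liu and Peng~\cite{ALP} extended the source-free case to any number of parts. These arguments follow a common plan. Using a minimal cover or a matching, they find in a quasi-kernel a subset that is no larger than its outneighborhood. They complete this subset to a quasi-kernel in two ways, and then estimate the sizes of the pieces to show that one completion is small. The recent transfer theorem of Ai, Gutin, Liu and Meng~\cite{AGLM} refines the same selection step.

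Our proof needs neither the selection step nor the estimates, because under the same hypothesis the two quasi-kernels can be made disjoint outside $S$.

\begin{THM}\label{disjoint}
Let $S$ be the set of sources of a digraph $D$. If $V(D)\setminus N^+[S]$ can be partitioned into two (possibly empty) kernel-perfect sets, then $D$ has quasi-kernels $K$ and $K'$ with $K\cap K'=S$.
\end{THM}

By Theorem~\ref{rich}, a union of two independent sets is kernel-perfect. Together with the Four Color Theorem~\cite{AH,AHK}, this gives the following.

\begin{COR}\label{cor}
A source-free digraph whose underlying graph is $4$-colorable has two disjoint quasi-kernels. In particular, so does every source-free planar digraph.
\end{COR}

Langlois, Meunier, Rizzi and Vialette~\cite[Section~2]{LMRV} asked whether the planar statement holds (in their convention all arcs are reversed). We know of no earlier answer.

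Kostochka, Luo and Shan also showed that the two conjectures are equivalent, by means of the next theorem. We include a proof of it that uses no added vertices and no case analysis.

\begin{THM}[Kostochka--Luo--Shan~\cite{KLS}]\label{min}
A counterexample to Conjecture~\ref{KLSC} of smallest order, if one exists, is source-free.
\end{THM}

Section~\ref{main} proves Theorems~\ref{small} and~\ref{disjoint} from the definitions. Its tools are known. Observation~\eqref{add} and the extremal choice of the partition come from~\cite{KLS}. Lemma~\ref{avoid} adapts to our setting a lemma of Spiro~\cite[Lemma~3.4]{Spiro} and of Ai, Liu and Peng~\cite[Lemma~3.1]{ALP} (arXiv numbering), and we follow the proof in~\cite{ALP}. The new step is to apply the lemma twice: first to get a quasi-kernel whose non-source vertices all have inneighbors in the same part, and then to avoid those vertices. Section~\ref{sec3}, which is independent of Section~\ref{main}, proves Theorem~\ref{min}.

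\section{Proof of Theorems~\ref{small} and~\ref{disjoint}}\label{main}

Put $Z=N^+[S]$ and $U=V(D)\setminus Z$. Every quasi-kernel contains $S$, so by independence its other vertices lie in $U$. We first observe that
\begin{equation}\label{add}
\text{if $P$ is kernel-perfect and $v\notin N^+[P]$, then $P\cup\{v\}$ is kernel-perfect.}
\end{equation}
Indeed, if $v\in F\subseteq P\cup\{v\}$, then $v$ has no inneighbor in $F$, so adding $v$ to a kernel of $D[F\setminus N^+[v]]$ gives a kernel of $D[F]$.

\begin{LEM}\label{avoid}
If $P\subseteq U$ is kernel-perfect, then some quasi-kernel of $D$ is disjoint from $N^+(P\cup Z)$.
\end{LEM}

\begin{proof}
Extend $P$ to a maximal kernel-perfect subset $P'$ of $U\setminus N^+(P\cup Z)$. By~\eqref{add}, a vertex outside $N^+[P'\cup Z]$ could be added to $P'$, so $N^+[P'\cup Z]=V(D)$. Let $R$ be a kernel of $D[P']$. Then $R\cup S$ is independent, since no arc joins $S$ and $U$, and $N^+[R\cup S]\supseteq P'\cup Z$. Hence $R\cup S$ is a quasi-kernel, and it misses $N^+(P\cup Z)$.
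\end{proof}

Now partition $U$ into kernel-perfect sets $V_1$ and $V_2$ with $|V_1|$ maximum. By Lemma~\ref{avoid}, there is a quasi-kernel $K$ disjoint from $N^+(V_2\cup Z)$. We claim that
\[
\text{every $v\in K\setminus S$ has an inneighbor in $V_1$.}
\]
If $v\in V_2$, this holds because otherwise~\eqref{add} would let us move $v$ to $V_1$. If $v\in V_1$, it holds because $v$ is not a source and, by the choice of $K$, has no inneighbor in $V_2\cup Z$.

As $K$ is independent, these inneighbors lie in $V_1\setminus K$. Thus
\[
K\setminus S\subseteq N^+\big((V_1\setminus K)\cup Z\big),
\]
and Lemma~\ref{avoid} with $P=V_1\setminus K$ gives a quasi-kernel $K'$ disjoint from $K\setminus S$. This proves Theorem~\ref{disjoint}.

Since $K\setminus S$ and $K'\setminus S$ are disjoint subsets of $U$, one of $K$ and $K'$ has at most
\[
|S|+\frac{|U|}{2}=\frac{n+|S|-|N^+(S)|}{2}
\]
vertices. This proves Theorem~\ref{small}. \qed

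\medskip
\noindent{\bf Remark.} Theorem~\ref{disjoint} fails for three parts, as the example from~\cite{GKTY} shows. Take the tournament on $\mathbb{Z}_7$ with arcs from $i$ to $i+1$, $i+2$ and $i+4$, and give each $i$ a new outneighbor $i'$. There are no sources, and $\{0,1,2\}$, $\{3,4\}$ and the set of remaining vertices each induce an acyclic digraph. A quasi-kernel contains exactly one vertex $x$ of the tournament, and so it contains $z'$ for every inneighbor $z$ of $x$. Any two vertices of the tournament have a common inneighbor, so any two quasi-kernels meet.

\section{Proof of Theorem~\ref{min}}\label{sec3}

We enlarge the set of sources greedily, as in the modified Chv\'atal--Lov\'asz algorithm of~\cite[Section~3.1]{survey}. Let $D$ be a counterexample of smallest order $n$, and suppose that its set $S$ of sources is nonempty. Among the independent sets $I\supseteq S$ satisfying
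\begin{equation}\label{I}
N^-(I)\subseteq N^+(I)\qquad\text{and}\qquad |I|-|N^+(I)|\le |S|-|N^+(S)|,
\end{equation}
choose a maximal one. This is possible because $S$ itself qualifies. Let $H=D-N^+[I]$. By~\eqref{I}, no arc joins $I$ and $V(H)$ in either direction.

Let $X$ be the set of sources of $H$, and let $v\in X$. All inneighbors of $v$ lie in $N^+(I)$, and there is at least one because $v\notin S$. So $v$ can be reached from $I$ in two steps. Moreover, $v$ has no outneighbor in $H$, since otherwise $I\cup\{v\}$ would be a larger independent set satisfying~\eqref{I}.

It follows that the (possibly empty) digraph $H-X$ has no sources. It has fewer than $n$ vertices, so it has a quasi-kernel $K$ with $|K|\le |V(H)|/2$. Then $I\cup K$ is a quasi-kernel of $D$, and by~\eqref{I},
\[
|I\cup K|\le |I|+\frac{n-|I|-|N^+(I)|}{2}\le\frac{n+|S|-|N^+(S)|}{2}.
\]
This contradicts the choice of $D$. \qed

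\end{document}
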